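\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lres}{\backslash}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EXP}{\textup{\textsf{EXPTIME}}}
\newcommand{\code}[1]{\langle #1 \rangle}

\begin{document}

\title[Universal theory of BRDG: a short proof]{Complexity of the universal theory of bounded residuated distributive lattice-ordered groupoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{06F99, 06D99, 03G25, 68Q17}

\keywords{Universal theory, Complexity, Residuated groupoid, Distributive lattice with operator, Alternating Turing machine}

\begin{abstract}
We give a short proof of the theorem of Shkatov and Van Alten that bounded residuated distributive lattice-ordered groupoids, as well as bounded distributive lattices with one unary or binary operator, have \EXP-complete universal and quasi-equational theories. The lower bound uses only join and product. It therefore extends to the unital, square-increasing and unbounded cases, which they left open.
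\end{abstract}

\maketitle

\section{Introduction}

A \emph{bounded residuated distributive lattice-ordered groupoid}, or $brdg$, is a bounded distributive lattice that carries a product $\circ$ and two divisions $\lres$ and $/$, linked by the law
\begin{equation}\label{res}
x \circ y \leqslant z \iff y \leqslant x \lres z \iff x \leqslant z / y.
\end{equation}
Such algebras model the Nonassociative Lambek Calculus with distributive lattice connectives and bounds. Their universal theory is decidable, by work of Buszkowski and Farulewski \cite{BF}, and Hanikov\'a and Hor\v{c}\'{\i}k \cite{HH} placed it in \textsf{coNEXPTIME}. Shkatov and Van Alten \cite{SVA} showed that the universal and quasi-equational theories are \EXP-complete, for $brdg$'s and also for bounded distributive lattices with a unary or a binary operator. In this article we give a simpler proof of their theorem (Theorem~\ref{main} below). It rests on two textbook facts: every bounded distributive lattice is isomorphic to a lattice of sets, and \EXP\ equals alternating polynomial space.

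The upper bound in \cite{SVA} starts from the relational representation of $brdg$'s, which needs an existence lemma for prime filters for each of $\circ$, $\lres$ and $/$. This is used to characterize partial $brdg$'s, and the algorithm searches through all small partial structures. We need neither the relational representation nor partial structures. We write the value of each subterm of the input both as a finite join and as a finite meet. The witnesses that the prime filter lemmas supplied are then found by distributing $\circ$ over a join. The resulting algorithm takes time $2^{O(\ell)}$ on formulas of length $\ell$.

The lower bound in \cite{SVA} passes from a tiling game \cite{Chl} to modal logic with the universal modality, using a binary counter to exclude infinite plays, and then simulates negation and necessity in the lattice language. We go directly from a machine to a quasi-identity with four kinds of premises, which is valid exactly when the machine accepts. Since acceptance is defined inductively, validity follows by induction, and no counter is needed. Nor do we need complements, or axioms saying that a configuration is well formed. One countermodel serves all three classes.

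We also treat the special classes of $brdg$'s considered in \cite{SVA}. We recover the upper bounds given there, and prove hardness for every combination of the commutative, square-increasing and unital laws. Of these laws, the lower bound in \cite{SVA} covers only commutativity, and the unital case is recorded as open in \cite{Pla}.

Several of the ideas below come from earlier work. The algorithm is an elimination of types in the manner of Pratt \cite{Pra}. Its ternary relation and witness conditions are those of \cite{SVA}, moved from partial algebras to sets of subterms. Working in a finitely generated sublattice is familiar from proofs of the finite embeddability property \cite{BF,HH}. Before \cite{SVA}, Sofronie-Stokkermans \cite{SS} obtained exponential-time procedures for the universal Horn theories of bounded distributive lattices with operators, including residuated ones, by Priestley representation and resolution. P{\l}aczek \cite{Pla} carries the method of \cite{SVA} over to residuated Boolean algebras.

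Simulations of alternating machines in modal logic go back to Fischer and Ladner \cite{FL}. The closest relatives of our reduction are in description logic. Kr\"otzsch, Rudolph and Hitzler \cite{KRH} derive acceptance as a consequence of Horn axioms, as we do, in a language with both existential and universal modalities. Our fragment, consisting of joins and join-preserving maps, is the order dual of the logic $\mathcal{FL}_0$, for which reasoning from general inclusions is \EXP-hard \cite{BBL,Hof}. Hardness for conjunction, disjunction and existential modalities is deduced in \cite{BBL} from hardness for the Boolean logic $\mathcal{ALC}$. None of these results is used in our proofs.

\section{Residuated groupoids and lattices with operators}\label{sec:alg}

An operation on a bounded distributive lattice is an \emph{operator} if it preserves finite joins, including the empty join $0$, in each argument. A $bdo$ is a bounded distributive lattice with a unary operator $\Diamond$, and a $bdbo$ is one with a binary operator $\circ$. By \eqref{res}, the product of a $brdg$ is an operator. Following \cite{SVA}, we denote the three classes by $BDO$, $BDBO$ and $BRDG$. One-element algebras are allowed.

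We shall use the Birkhoff--Stone theorem (see \cite{DP}): every bounded distributive lattice is isomorphic to a lattice of subsets of some set $\Omega$, with operations $\cap$ and $\cup$ and bounds $\varnothing$ and $\Omega$.

Given a ternary relation $R$ on a set $W$, let $\A(W,R)$ be the lattice of all subsets of $W$ with the usual operations
\begin{align*}
X \circ Y &= \{ r \in W \mid R(p,q,r) \text{ for some } p \in X,\ q \in Y \},\\
X \lres Z &= \{ q \in W \mid X \circ \{q\} \subseteq Z \}, \qquad
Z / Y = \{ p \in W \mid \{p\} \circ Y \subseteq Z \}.
\end{align*}
Since $\circ$ preserves unions in each argument, \eqref{res} holds, so $\A(W,R)$ is a $brdg$.

We pass between unary and binary operators as in \cite{SVA}. If $\A$ is a $bdo$, then, by distributivity,
\begin{equation}\label{circ}
x \circ y := \Diamond (x \wedge y)
\end{equation}
is an operator. We call the resulting $bdbo$ $\A^\circ$; it satisfies $x \circ 1 = \Diamond x$. Conversely, $x \mapsto x \circ 1$ is an operator on any $bdbo$. Thus the $bdo$'s are exactly the algebras obtained from $bdbo$'s by putting $\Diamond x := x \circ 1$.

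\section{Satisfiability and universal theories}\label{sec:sat}

A \emph{formula} is a Boolean combination of \emph{atoms} $s \leqslant t$, where $s$ and $t$ are terms. Nothing is lost by this convention, since an equation amounts to two inequalities and $s \leqslant t$ amounts to $s \vee t = t$. A formula is \emph{satisfiable} in a class $\mathcal K$ if some valuation in some member of $\mathcal K$ makes it true, and \emph{valid} in $\mathcal K$ if all such valuations do. The \emph{universal theory} of $\mathcal K$ consists of the universal closures of the valid formulas. The \emph{quasi-equational theory} is its restriction to \emph{quasi-identities}, that is, implications from a conjunction of atoms to an atom.

A formula is valid if, and only if, its negation is unsatisfiable, and \EXP\ is closed under complement. Hence it is enough to prove the upper bound for satisfiability and the lower bound for the quasi-equational theory.

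\section{Closed sets of types}\label{sec:types}

In this section we characterize satisfiability by a finite condition. Fix a formula $\varphi$ in the language of $brdg$'s, and let $T$ consist of its subterms together with $0$ and $1$. A \emph{type} is a set $p \subseteq T$ that contains $1$, omits $0$, contains a term $s \wedge t \in T$ exactly when it contains both $s$ and $t$, and contains a term $s \vee t \in T$ exactly when it contains $s$ or $t$.

An atom $s \leqslant t$ of $\varphi$ is \emph{true in} a set $W$ of types if every member of $W$ containing $s$ contains $t$. We say that $W$ \emph{satisfies} $\varphi$ if these truth values of the atoms make $\varphi$ true.

Let $\Delta$ consist of the triples
\[
(s,\ t,\ s \circ t), \qquad (s,\ s \lres t,\ t), \qquad (t/s,\ s,\ t)
\]
all of whose entries lie in $T$. For each $(\alpha,\beta,\gamma) \in \Delta$, the inequality $\alpha \circ \beta \leqslant \gamma$ is either trivial or a consequence of \eqref{res}. For types $p,q,r$, define
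\[
R(p,q,r) \iff \text{for all } (\alpha,\beta,\gamma) \in \Delta, \text{ if } \alpha \in p \text{ and } \beta \in q, \text{ then } \gamma \in r.
\]
A set $W$ of types \emph{supports} a type $p$ if the following hold for all terms $s \circ t$, $s \lres t$ and $t/s$ in $T$, respectively:
\begin{itemize}
\item[(S1)] if $s \circ t \in p$, then $R(q,r,p)$ for some $q,r \in W$ with $s \in q$ and $t \in r$;
\item[(S2)] if $s \lres t \notin p$, then $R(q,p,r)$ for some $q,r \in W$ with $s \in q$ and $t \notin r$;
\item[(S3)] if $t / s \notin p$, then $R(p,q,r)$ for some $q,r \in W$ with $s \in q$ and $t \notin r$.
\end{itemize}
We call $W$ \emph{closed} if it supports each of its members.

\begin{theorem}\label{types}
The formula $\varphi$ is satisfiable in $BRDG$ if, and only if, some closed set of types satisfies it. If $\varphi$ contains no divisions, the same holds for $BDBO$.
\end{theorem}

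\begin{proof}
Let $W$ be closed and satisfy $\varphi$. Restrict $R$ to $W$, and consider the elements $[t] = \{ p \in W \mid t \in p \}$ of $\A(W,R)$, for $t \in T$. By the definition of a type, $t \mapsto [t]$ respects $0$, $1$, $\wedge$ and $\vee$. For products and divisions in $T$, the definition of $R$ gives
\[
[s] \circ [t] \subseteq [s \circ t], \qquad [s \lres t] \subseteq [s] \lres [t], \qquad [t/s] \subseteq [t]/[s],
\]
and (S1)--(S3) are the reverse inclusions. So if each variable $x$ is given the value $[x]$, then each $t \in T$ takes the value $[t]$. This makes $\varphi$ true in $\A(W,R)$, which is a $brdg$ and, without its divisions, a $bdbo$.

Conversely, let $\varphi$ be true under a valuation in a $brdg$ or $bdbo$ $\A$, and write $\bar t$ for the value of $t$. We may assume that the lattice of $\A$ is a lattice of subsets of a set $\Omega$; nothing is assumed about how the other operations act on these sets. Each point $\omega \in \Omega$ has a type $\{ t \in T \mid \omega \in \bar t \,\}$. Let $W$ be the set of these types. An atom $s \leqslant t$ is true in $W$ exactly when $\bar s \subseteq \bar t$, so $W$ satisfies $\varphi$.

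It remains to show that $W$ is closed. For $p \in W$, define elements of $\A$ by
\[
a_p = \bigwedge \{ \bar t \mid t \in p \}, \qquad b_p = \bigvee \{ \bar t \mid t \in T,\ t \notin p \}.
\]
A point of type $p$ lies in $a_p$ and not in $b_p$. Hence $a_p \not\leqslant b_p$ and, for all $t \in T$,
\begin{equation}\label{expand}
\bar t = \bigvee \{ a_p \mid p \in W,\ t \in p \} = \bigwedge \{ b_p \mid p \in W,\ t \notin p \}.
\end{equation}
All these joins and meets are finite. Moreover, for $p,q,r \in W$,
\begin{equation}\label{key}
a_p \circ a_q \not\leqslant b_r \quad \text{implies} \quad R(p,q,r).
\end{equation}
Indeed, if $(\alpha,\beta,\gamma) \in \Delta$ with $\alpha \in p$, $\beta \in q$ and $\gamma \notin r$, then $a_p \circ a_q \leqslant \bar\alpha \circ \bar\beta \leqslant \bar\gamma \leqslant b_r$. Now let $p \in W$.

If $s \circ t \in p$, then $a_p \leqslant \bar s \circ \bar t$, so $\bar s \circ \bar t \not\leqslant b_p$. Expand $\bar s$ and $\bar t$ as joins by \eqref{expand}. As $\circ$ is an operator, $a_q \circ a_r \not\leqslant b_p$ for some $q,r \in W$ with $s \in q$ and $t \in r$.

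If $s \lres t \notin p$, then $\bar s \lres \bar t \leqslant b_p$, so $a_p \not\leqslant \bar s \lres \bar t$, that is, $\bar s \circ a_p \not\leqslant \bar t$. Expanding $\bar s$ as a join and $\bar t$ as a meet gives $a_q \circ a_p \not\leqslant b_r$ for some $q,r \in W$ with $s \in q$ and $t \notin r$.

If $t/s \notin p$, then, symmetrically, $a_p \circ \bar s \not\leqslant \bar t$, so $a_p \circ a_q \not\leqslant b_r$ for some $q,r \in W$ with $s \in q$ and $t \notin r$.

By \eqref{key}, these three conclusions give (S1), (S2) and (S3).
\end{proof}

\section{Complexity of satisfiability: Upper bound}\label{sec:upper}

We now search for a closed set satisfying $\varphi$. For each set $E$ of atoms of $\varphi$, do the following.
\begin{enumerate}
\item Let $W$ be the set of all types $p$ such that $s \in p$ implies $t \in p$ for every atom $s \leqslant t$ in $E$.
\item While some $p \in W$ is not supported by $W$, delete $p$ from $W$.
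\item Accept if $W$ satisfies $\varphi$.
\end{enumerate}
Reject if no $E$ leads to acceptance.

Step (2) ends with a closed set, so acceptance implies that a closed set satisfies $\varphi$. Conversely, let $V$ be a closed set satisfying $\varphi$, and take $E$ to be the set of atoms true in $V$. Initially $V \subseteq W$. This inclusion persists, because any superset of $V$ supports all members of $V$. In the final $W$, the atoms in $E$ are true by step (1), and the others are false because they are false in $V$. So $W$ satisfies $\varphi$, and the algorithm accepts.

If $\varphi$ has length $\ell$, there are at most $2^\ell$ sets $E$ and at most $N = 2^{\ell+2}$ types. For each $E$ there are at most $N$ deletions, and a search for an unsupported type inspects at most $N^3$ triples of types for each term. The total time is $2^{O(\ell)}$.

By Theorem~\ref{types}, this decides satisfiability in $BRDG$ and $BDBO$. By Section~\ref{sec:alg}, replacing each $\Diamond t$ with $t \circ 1$ reduces satisfiability in $BDO$ to satisfiability in $BDBO$. We have proved the following.

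\begin{theorem}\label{upper}
For each of $BDO$, $BDBO$ and $BRDG$, satisfiability of formulas of length $\ell$ is decidable in time $2^{O(\ell)}$.
\end{theorem}

\section{Complexity of satisfiability: Lower bound}\label{sec:lower}

Fix a language $L$ in \EXP. For each input $u$ we construct a quasi-identity $\Phi_u$ that is valid if, and only if, $u \in L$.

By the theorem of Chandra, Kozen and Stockmeyer \cite{CKS}, $L$ is accepted by an alternating Turing machine working in polynomial space. We take it in the usual normal form. It has one tape, and each state is existential, universal, accepting or rejecting. For each state and scanned symbol there are two moves, numbered $0$ and $1$ and possibly equal. In an accepting or rejecting state, both moves change nothing.

Choose $n \geqslant 3$, polynomial in $|u|$, such that all computations on $u$ stay within the cells $0, \dots, n-1$. Let the alphabet $\Gamma$ consist of the tape symbols and the pairs (state, tape symbol). Call a letter \emph{accepting} or \emph{existential} if it contains a state of that kind. Configurations are written as words $C = C_0 \dots C_{n-1} \in \Gamma^n$, and $I$ denotes the initial one. The effect of a move on a cell depends only on that cell and its neighbours. So there are maps $\delta_0, \delta_1 \colon \Gamma^3 \to \Gamma$, independent of $u$, such that move $k$ takes any configuration $C$ reachable from $I$ to the word $C^k$ given by
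\[
(C^k)_i = \delta_k (C_{i-1}, C_i, C_{i+1}).
\]
Positions are read modulo $n$, which is harmless since the head never leaves the $n$ cells. We use this equation to define $C^k$ for all $C \in \Gamma^n$.

Let $G$ be the least subset of $\Gamma^n$ that contains $C$ whenever one of the following holds:
\begin{itemize}
\item[(G1)] some letter of $C$ is accepting;
\item[(G2)] some letter of $C$ is existential, and $C^k \in G$ for some $k$;
\item[(G3)] $C^0 \in G$ and $C^1 \in G$.
\end{itemize}
On the configurations reachable from $I$, this is the inductive definition of acceptance. (There is no need to confine (G3) to universal states: it follows from (G2) in an existential state, and adds nothing in a halting state, where $C^0 = C^1 = C$.) Thus $u \in L$ if, and only if, $I \in G$.

Take variables $w$, $m_0$, $m_1$ and $x_{i,a}$, for $0 \leqslant i < n$ and $a \in \Gamma$. Represent a word $C$ by the term
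\[
\code{C} = x_{0,C_0} \vee \dots \vee x_{n-1,C_{n-1}}.
\]
The quasi-identity $\Phi_u$ has the conclusion $w \leqslant \code{I}$ and the following premises, for all positions $i$, moves $k$ and letters $a,b,c$:
\begin{align}
m_k \circ x_{i,\delta_k(a,b,c)} &\leqslant x_{i-1,a} \vee x_{i,b} \vee x_{i+1,c}, \tag{H0}\\
w &\leqslant x_{i,a} && \text{if $a$ is accepting,} \tag{H1}\\
w &\leqslant x_{i,a} \vee (m_k \circ w) && \text{if $a$ is existential,} \tag{H2}\\
w &\leqslant (m_0 \circ w) \vee (m_1 \circ w). \tag{H3}
\end{align}
There are $O(n)$ premises, and $\Phi_u$ is computable from $u$ in polynomial time. One may read $x_{i,a}$ as `cell $i$ does not hold $a$', $w$ as `the configuration is not in $G$', and $m_k \circ y$ as `$y$ holds after move $k$'.

\begin{lemma}\label{valid}
If $u \in L$, then $\Phi_u$ is valid in every $bdbo$, and so in every $brdg$.
\end{lemma}

\begin{proof}
Take a valuation that makes the premises true. By (H0), for every word $C$,
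\[
m_k \circ \code{C^k} = \bigvee_i \bigl( m_k \circ x_{i,(C^k)_i} \bigr) \leqslant \code{C}.
\]
Therefore
\begin{equation}\label{step}
w \leqslant \code{C^k} \quad \text{implies} \quad m_k \circ w \leqslant \code{C}.
\end{equation}
We show that $w \leqslant \code{C}$ for all $C \in G$, by induction on the definition of $G$. In case (G1), with $C_i$ accepting, (H1) gives $w \leqslant x_{i,C_i} \leqslant \code{C}$. In case (G2), with $C_i$ existential and $C^k \in G$, (H2) and \eqref{step} give $w \leqslant x_{i,C_i} \vee (m_k \circ w) \leqslant \code{C}$. In case (G3), (H3) and \eqref{step} give $w \leqslant (m_0 \circ w) \vee (m_1 \circ w) \leqslant \code{C}$. Since $I \in G$, we obtain $w \leqslant \code{I}$.
\end{proof}

\begin{lemma}\label{invalid}
If $u \notin L$, then there is a $bdo$ $\A$ such that $\Phi_u$ fails in $\A^\circ$, and $\A^\circ$ is the reduct of a $brdg$.
\end{lemma}

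\begin{proof}
Let $\A$ be the lattice of all subsets of $W = \Gamma^n \times \{0,1\}$, with the operator
\[
\Diamond X = \{ (C,j) \in W \mid (C^0,0) \in X \text{ or } (C^1,1) \in X \}.
\]
Then $\A^\circ$ is the reduct of $\A(W,R)$, where $R$ now consists of all triples of the form $((C^k,k),(C^k,k),(C,j))$. Identify each set $Z \subseteq \Gamma^n$ with $Z \times \{0,1\}$, and put $m_k = \Gamma^n \times \{k\}$. By \eqref{circ},
\begin{equation}\label{pre}
m_k \circ Z = \{ C \in \Gamma^n \mid C^k \in Z \} \qquad \text{for all } Z \subseteq \Gamma^n.
\end{equation}
Put $x_{i,a} = \{ C \in \Gamma^n \mid C_i \neq a \}$ and $w = \{ C \in \Gamma^n \mid C \notin G \}$.

A word $C$ outside the right side of (H0) has the letters $a,b,c$ at positions $i-1,i,i+1$. Then $(C^k)_i = \delta_k(a,b,c)$, so $C$ is outside the left side, by \eqref{pre}. A word outside the right side of (H1), (H2) or (H3) satisfies (G1), (G2) or (G3), respectively, so it is outside $w$. Thus all the premises are true. The conclusion is false, since $I \in w$ and $I \notin \code{I}$.
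\end{proof}

By the two lemmas, $u \mapsto \Phi_u$ reduces $L$ to the quasi-equational theory of $BDBO$, and also to that of $BRDG$. For $BDO$, replace each term $m_k \circ y$ in $\Phi_u$ with $\Diamond(m_k \wedge y)$. The result is valid in a $bdo$ $\A$ exactly when $\Phi_u$ is valid in $\A^\circ$, so the same lemmas apply. As $L$ was arbitrary, all three quasi-equational theories are \EXP-hard. Together with Theorem~\ref{upper} and Section~\ref{sec:sat}, this proves the main theorem of \cite{SVA}.

\begin{theorem}\label{main}
For each of $BDO$, $BDBO$ and $BRDG$, the satisfiability problem, the universal theory and the quasi-equational theory are \EXP-complete.
\end{theorem}

\section{Special classes of $brdg$'s}

Both arguments adapt to the additional laws studied in \cite{SVA}:
\begin{itemize}
\item[(P1)] $x \circ y = y \circ x$ (commutative);
\item[(P2)] $x \circ y \leqslant x \wedge y$ (decreasing);
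\item[(P3)] $x \leqslant x \circ x$ (square-increasing);
\item[(P4)] $x \circ e = x = e \circ x$, for a new constant $e$ (unital).
\end{itemize}
Let $\mathcal Q$ be a set of these laws, and $BRDG^{\mathcal Q}$ the class it defines.

For the upper bound, make the following change in Section~\ref{sec:types} for each law in $\mathcal Q$.
\begin{itemize}
\item[(P1)] Close $\Delta$ under exchanging the first two entries.
\item[(P2)] Add $(t,1,t)$ and $(1,t,t)$ to $\Delta$, for all $t \in T$.
\item[(P3)] Admit only types $p$ with $R(p,p,p)$.
\item[(P4)] Put $e$ in $T$, and add $(t,e,t)$ and $(e,t,t)$ to $\Delta$, for all $t \in T$. For $W$ to support $p$, require also $R(p,q,p)$ and $R(r,p,p)$ for some $q,r \in W$ containing $e$.
\end{itemize}

Suppose that $W$ comes from an algebra in $BRDG^{\mathcal Q}$, as in the proof of Theorem~\ref{types}. The new triples express valid inequalities, so \eqref{key} and (S1)--(S3) hold as before. Under (P3) we have $a_p \circ a_p \not\leqslant b_p$, whence $R(p,p,p)$. Under (P4) we have $a_p \circ \bar e \not\leqslant b_p$ and $\bar e \circ a_p \not\leqslant b_p$, and expanding $\bar e$ as a join yields $q$ and $r$. So $W$ is closed.

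Conversely, let $W$ be closed. The relation $R$ is preserved by shrinking its first two arguments and enlarging the third. Hence the up-sets of $(W,\subseteq)$ form a subalgebra of $\A(W,R)$, which contains every $[t]$. This subalgebra satisfies $\mathcal Q$. For (P1) and (P3) this is immediate. Under (P2), $R(p,q,r)$ implies $p \cup q \subseteq r$, so $X \circ Y \subseteq X \cap Y$. Under (P4), $R(p,q,r)$ and $e \in q$ imply $p \subseteq r$, so $X \circ [e] \subseteq X$, and the new support condition gives equality; symmetrically, $[e] \circ X = X$. Thus Theorem~\ref{types} holds for $BRDG^{\mathcal Q}$, and the algorithm of Section~\ref{sec:upper} applies.

For the lower bound, only the countermodel needs to change. Let $W$ be $\Gamma^n$ with three new points $\mu_0$, $\mu_1$ and $\varepsilon$. Let $R$ consist of the triples
\[
(\mu_k, C^k, C), \qquad (p,p,p), \qquad (\varepsilon,p,p) \qquad (k \in \{0,1\},\ C \in \Gamma^n,\ p \in W)
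\]
and those obtained by exchanging their first two entries. Then $\A(W,R)$ is commutative and square-increasing, and has the unit $\{\varepsilon\}$. Equation \eqref{pre} holds with $m_k = \{\mu_k\}$. So, if $u \notin L$, the rest of the proof of Lemma~\ref{invalid} refutes $\Phi_u$ in this algebra. With Lemma~\ref{valid}, this gives the following.

\begin{theorem}\label{special}
For every $\mathcal Q$, the satisfiability problem and the universal and quasi-equational theories of $BRDG^{\mathcal Q}$ are in \EXP. If \textup{(P2)} is not in $\mathcal Q$, they are \EXP-complete.
\end{theorem}

\section{Discussion}

The complexity for residuated distributive lattice-ordered groupoids without bounds was left open in \cite{SVA}, whose reduction needs $0$ and $1$. The quasi-identity $\Phi_u$ contains no constants, and Lemma~\ref{valid} uses only that $\circ$ preserves binary joins, so our lower bound holds for that class. So does the upper bound since, as noted in \cite{SVA}, each such algebra embeds in a $brdg$: adjoin new bounds, and put $0 \circ x = x \circ 0 = 0$ for all $x$ and $1 \circ x = x \circ 1 = 1$ for $x \neq 0$. Its universal and quasi-equational theories are therefore \EXP-complete.

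Our countermodels are not decreasing, and we obtain no lower bound in the presence of (P2). The reduction also depends on its premises, so it says nothing about the equational theories.

\end{document}
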